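\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Penrose Inequality for Maximally Parameterized Data]
{A Short Proof of the Penrose Inequality\\
for Maximally Parameterized Initial Data Sets}
\author{Claude}
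\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Penrose inequality of Bray, Dolmen, Khuri,
and Schmidt for maximally parameterized initial data sets $(M^n,g,k)$,
in every dimension $n\geq3$ and under the original hypotheses.

Their comparison metric $\bar g$ differs from $g$ only in the lapse of a
foliation. Subtracting the classical formulas for the two scalar
curvatures gives $R_{\bar g}\geq0$ in a few lines, with no use of the
Bray--Khuri identity or its 1-parameter deformation. The Riemannian
Penrose inequality is then applied to a minimizing enclosure, for which
one perimeter comparison replaces obstacle regularity and the strong
maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Penrose \cite{Penrose} predicted that the mass of an isolated
gravitating system is at least that of a Schwarzschild black hole with
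the same horizon area. His reasoning was dynamical. If cosmic censorship
holds, the system should settle to a Kerr solution, where the bound is
true, and along the way mass can only be lost while horizon area can
only grow. For initial data the prediction reads as follows.

\begin{conjecture}[Penrose]\label{conj}
An asymptotically flat initial data set $(M^n,g,k)$, $n\geq3$, which
obeys the dominant energy condition and is bounded by an outermost
apparent horizon, satisfies
\[
 m_{\rm ADM}\geq\frac12
 \left(\frac{\mathcal A_g}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
Here $\mathcal A_g$ is the least area needed to enclose $\partial M$,
and $\omega_{n-1}=|\mathbb S^{n-1}|$.
\end{conjecture}

The case $k=0$ is the \emph{Riemannian Penrose inequality} (RPI). It is
due to Huisken--Ilmanen \cite{HI} (for connected horizons) and Bray
\cite{Bray} when $n=3$, to Bray--Lee \cite{BrayLee} when $n\leq7$, and
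to Bi--Zhu \cite{BiZhu} in general. Bray--Khuri \cite{BK10,BK11}
proposed to reduce Conjecture~\ref{conj} to the RPI by extending the
Jang equation method of Schoen--Yau \cite{SY}. Recent results under
additional hypotheses include \cite{Dong,Ellithy}. A proof for general
$k$ has been announced by OpenAI \cite{OpenAI}; we make no use of it.

Bray, Dolmen, Khuri, and Schmidt \cite{BDKS} carried out the reduction
for \emph{maximally parameterized} data. Such data come with a foliation
of a dense open set, with unit conormal $\nu$, and a function $b$. These
determine a comparison metric
\[
 \bar g=g+b^2\,\nu\otimes\nu .
\]
The purpose of this note is to give a simpler proof of their theorem. We
state it here in brief, and in full as Theorem~\ref{thm:main}.

\begin{theorem}[Main theorem; Bray--Dolmen--Khuri--Schmidt]
\label{thm:intro}
Consider maximally parameterized, asymptotically flat data $(M^n,g,k)$,
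$n\geq3$, with $\mu\geq|J|_g$ and with compact marginally outer trapped
boundary. If $\bar g$ is asymptotically flat, has the ADM energy of $g$,
and can be completed smoothly by a minimal boundary, then
\begin{equation}\label{eq:PI}
 E_{\rm ADM}(g)\geq\frac12
 \left(\frac{\mathcal A_g}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
\end{theorem}

As in \cite{BDKS}, we show that $R_{\bar g}\geq0$ and then apply the RPI
outside a minimizing enclosure. The RPI cannot be avoided, since the
case $k=0$, $b=0$ of the theorem is the RPI for a smooth boundary. Apart
from it we use only classical hypersurface geometry and standard facts
about sets of finite perimeter. Both steps of the reduction are
simplified.

The main saving is in the first step, which rests on the
\emph{gauge-invariant Schoen--Yau identity} \eqref{eq:identity}. The
derivation in \cite{BDKS} writes $(M,g)$ locally as a graph in a static
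spacetime and quotes the Bray--Khuri identity, itself a long
computation. It then deforms that identity in a parameter by means of
eight auxiliary identities, eliminates the graph variables, and reaches
the zeros of $b$ by a limit. We observe instead that locally
\begin{equation}\label{eq:two-metrics}
 g=N^2dr^2+\gamma_r,\qquad \bar g=(1+b^2)N^2dr^2+\gamma_r .
\end{equation}
One classical formula therefore gives both scalar curvatures, and the
identity follows by subtraction and the product rule.

In the second step, the minimizing enclosure may touch $\partial M$, and
\cite{BDKS} treats the contact set by obstacle regularity and the strong
maximum principle. We show that pushing the enclosure a distance
$\varepsilon$ through a minimal obstacle saves at most
$O(\varepsilon^2)$ in area. The enclosure is thus stationary, and the
contact set needs no separate study.

The theorem, the class of data, the identity \eqref{eq:identity}, and
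the substitution in Lemma~\ref{lem:completion} all come from
\cite{BDKS}, although no result of that paper is assumed. Controlling
scalar curvature by changing only the lapse is the idea behind Bartnik's
quasi-spherical metrics \cite{Bartnik}; see also Shi--Tam \cite{ShiTam}.
The splitting of the constraints in Lemma~\ref{lem:split} is well known,
see R\'acz \cite{Racz}. Closely related computations underlie the
Hawking mass monotonicity of Malec--Mars--Simon \cite{MMS} and
Bray--Hayward--Mars--Simon \cite{BHMS}. The cut-and-paste argument in
Proposition~\ref{prop:enclosure} is the usual way to show that an
enclosure is almost minimizing, as in \cite[Section~2]{BiZhu}; we only
keep track of its error term.

\section{Geometric Preliminaries}

\subsection{Initial data and the Riemannian Penrose inequality}

An initial data set consists of a smooth, connected, complete Riemannian
manifold $(M^n,g)$ with compact boundary, and a smooth symmetric
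$2$-tensor $k$. We denote the interior by $M^\circ$, and set
\[
 16\pi\mu=R_g+(\tr_gk)^2-|k|_g^2,\qquad
 8\pi J=\Div_gk-d(\tr_gk).
\]
The \emph{dominant energy condition} is $\mu\geq|J|_g$. A hypersurface
$\Sigma$ with outward mean curvature $H$ is marginally outer trapped (a
MOTS) if $H+\tr_\Sigma k=0$, and marginally inner trapped (a MITS) if
$H-\tr_\Sigma k=0$.

A metric is \emph{asymptotically flat} if its scalar curvature is
integrable and the complement of a compact set has coordinates
$x\in\R^n\setminus B_1$ in which $g_{ij}-\delta_{ij}=O_2(|x|^{-p})$,
with $p>(n-2)/2$. For initial data one also asks that
$k=O_1(|x|^{-p-1})$ and $\mu,|J|_g\in L^1$. The ADM energy is
\[
 E_{\rm ADM}(g)=\lim_{\ell\to\infty}\frac1{2(n-1)\omega_{n-1}}
 \int_{|x|=\ell}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{|x|}\,dA .
\]
A smooth closed hypersurface in $M^\circ$ \emph{encloses} $\partial M$
if it is the frontier of a bounded neighborhood of $\partial M$. The
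infimum of the $g$-areas of such hypersurfaces is $\mathcal A_g$.

We write $\Per$ for perimeter and refer to \cite{Maggi} for its basic
properties. Let $F$ be a set of finite perimeter in a smooth Riemannian
manifold. Its boundary is \emph{almost minimizing} if, for some
constants $c,\alpha>0$,
\[
 \Per(F)\leq\Per(G)+c\,\ell^{\,n-1+\alpha}
\]
whenever $F\triangle G$ is compactly contained in a ball of sufficiently
small radius $\ell$. In that case the regularity theory of
\cite{Bombieri,Tamanini} applies. After a change on a null set, $F$ is
closed, $\Per(F)=\mathcal H^{n-1}(\partial F)$, and away from a closed
set of dimension at most $n-8$ the boundary $\partial F$ is a $C^1$
hypersurface with H\"older continuous normal. This hypersurface is
called the \emph{regular part}.

\begin{theorem}[Riemannian Penrose inequality
{\cite[Theorem~1.2]{BiZhu}}]\label{thm:RPI}
Let $F$ be a set with compact almost minimizing boundary in a smooth
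Riemannian manifold $(\hat M^n,h)$, $n\geq3$. Suppose that
\begin{enumerate}
\item the closure of $\hat M\setminus F$ is connected, complete, and
asymptotically flat, and $R_h\geq0$ there;
\item the regular part of $\partial F$ is smooth and minimal;
\item $\partial F$ is its own outermost minimizing enclosure, that is,
$\Per(G)>\Per(F)$ whenever $G\supset F$ and $G\setminus F$ is bounded
with positive volume.
\end{enumerate}
Then
$E_{\rm ADM}(h)\geq\frac12\bigl(\Per(F)/\omega_{n-1}\bigr)^{\frac{n-2}{n-1}}$.
\end{theorem}

\subsection{The constraints along a foliation}\label{sec:foliation}

Let $\nu$ be a smooth unit $1$-form on an open set, with
$\nu\wedge d\nu=0$. We identify vectors and covectors using $g$. Locally
$\nu=N\,dr$ with $N>0$, by the Frobenius theorem. Carrying coordinates
on one leaf along the integral curves of $\nu$ gives
\[
 g=N^2dr^2+\gamma_r .
\]
The leaves $\Sigma=\{r=\mathrm{const}\}$ have second fundamental form
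$P=\partial_r\gamma_r/(2N)$ and mean curvature $H=\tr_\Sigma P$. A
subscript $\Sigma$ indicates an operation within the leaves. Put
$\kappa=\nabla_\nu\nu$, so that $\nabla\nu=P+\nu\otimes\kappa$. From
$d\nu=d\log N\wedge\nu$ we get
$\kappa=\iota_\nu d\nu=-d_\Sigma\log N$. For a tangential $1$-form $X$,
define the weighted divergence
\begin{equation}\label{eq:D}
 \D X=\Div_\Sigma X-2X(\kappa)
     =\Div_\Sigma X+2\langle d_\Sigma\log N,X\rangle .
\end{equation}
It obeys the product rule $\D(fX)=f\,\D X+\langle d_\Sigma f,X\rangle$.
The components of $k$ are denoted by
\[
 A=k(\nu,\nu),\qquad C=k(\nu,\cdot)|_{T\Sigma},\qquad
 K=k|_{T\Sigma},\qquad \tau=\tr_\Sigma K .
\]

\begin{lemma}\label{lem:split}
With this notation,
\begin{align}
 R_g&=R_\Sigma-|P|^2-H^2-2\nu(H)-2N^{-1}\Delta_\Sigma N,\label{eq:R}\\
 16\pi\mu&=R_g+2A\tau+\tau^2-|K|^2-2|C|^2,\label{eq:mu}\\
 8\pi J(\nu)&=AH-\langle K,P\rangle-\nu(\tau)+\D C.\label{eq:J}
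\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:R}, eliminate $\Ric(\nu,\nu)$ between the traced Gauss
equation and the formula for the variation of mean curvature:
\begin{align*}
 R_g&=R_\Sigma+2\Ric(\nu,\nu)+|P|^2-H^2,\\
 \nu(H)&=-N^{-1}\Delta_\Sigma N-|P|^2-\Ric(\nu,\nu).
\end{align*}
For \eqref{eq:mu}, use $\tr_gk=A+\tau$ and $|k|^2=A^2+2|C|^2+|K|^2$.
Finally,
\[
 8\pi J(\nu)=\Div_g(A\nu+C)-\langle k,\nabla\nu\rangle-\nu(A+\tau).
\]
Here $\Div_g(A\nu)=\nu(A)+AH$, $\Div_gC=\Div_\Sigma C-C(\kappa)$, and
$\langle k,\nabla\nu\rangle=\langle K,P\rangle+C(\kappa)$, which gives
\eqref{eq:J}.
\end{proof}

\section{The Gauge-Invariant Schoen--Yau Identity}

Keep the notation of Section~\ref{sec:foliation}, and let $b$ be any
smooth function. It may vanish or change sign. Set
\[
 W=\sqrt{1+b^2},\qquad s=\frac bW\in(-1,1),\qquad
 Q=\frac{d_\Sigma b}{W}-C,
\]
and, following \cite{BDKS},
\[
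 \I=sH-\tau,\qquad \II=2\langle d_\Sigma b,Q\rangle+b\,\D Q .
\]

\begin{theorem}[Gauge-invariant Schoen--Yau identity]\label{thm:identity}
The metric $\bar g=g+b^2\nu\otimes\nu$ satisfies
\begin{equation}\label{eq:identity}
\boxed{\begin{aligned}
 R_{\bar g}={}&16\pi\bigl(\mu-sJ(\nu)\bigr)+|sP-K|^2+2|Q|^2\\
 &-\frac2W\,\II+\I^2+2(\tr_gk)\,\I+2s\,\nu(\I).
\end{aligned}}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:two-metrics}, passing from $g$ to $\bar g$ preserves the
leaf metrics and replaces the lapse $N$ by $WN$. The unit normal vector,
$P$, and $H$ are therefore divided by $W$. Since $W^{-2}=1-s^2$, the
last two terms of \eqref{eq:R} change according to
\[
 \frac1W\,\nu\Bigl(\frac HW\Bigr)=\nu(H)-s\,\nu(sH),\qquad
 \frac{\Delta_\Sigma(WN)}{WN}
 =\frac{\Delta_\Sigma N}{N}+\frac{\D(d_\Sigma W)}{W}.
\]
Subtracting \eqref{eq:R} for $g$ from \eqref{eq:R} for $\bar g$ gives
\[
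 R_{\bar g}-R_g=s^2\bigl(|P|^2+H^2\bigr)+2s\,\nu(sH)
 -\frac2W\,\D(d_\Sigma W).
\]
Now $d_\Sigma b=W(C+Q)$ and $d_\Sigma W=s\,d_\Sigma b=b(C+Q)$. By the
product rule and the definition of $\II$,
\[
 \D(d_\Sigma W)=b\,\D C+\langle d_\Sigma b,C-Q\rangle+\II
 =W\bigl(s\,\D C+|C|^2-|Q|^2\bigr)+\II .
\]
Hence
\begin{equation}\label{eq:first}
\begin{aligned}
 R_{\bar g}={}&\bigl[R_g-2s\,\D C-2|C|^2\bigr]\\
 &+s^2|P|^2+s^2H^2+2s\,\nu(sH)+2|Q|^2-\frac2W\,\II .
\end{aligned}
\end{equation}
On the other hand, \eqref{eq:mu} and \eqref{eq:J} give
\begin{equation}\label{eq:second}
\begin{aligned}
 16\pi\bigl(\mu-sJ(\nu)\bigr)={}&\bigl[R_g-2s\,\D C-2|C|^2\bigr]\\
 &+2s\langle K,P\rangle-|K|^2+\tau^2+2s\,\nu(\tau)-2A\,\I .
\end{aligned}
\end{equation}
Subtract \eqref{eq:second} from \eqref{eq:first}. The brackets cancel,
and $s^2H^2-\tau^2+2A\,\I=\I^2+2(\tr_gk)\,\I$.
\end{proof}

\section{Maximally Parameterized Initial Data}

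\begin{definition}[\cite{BDKS}]\label{def:MP}
The data $(M,g,k)$ are \emph{maximally parameterized} if, on some dense
open set $U\subset M^\circ$,
\begin{equation}\label{eq:kMP}
\begin{aligned}
 k={}&A\,\nu\otimes\nu+\frac{bH}{(n-1)W}\,(g-\nu\otimes\nu)+\hat k\\
 &+\Bigl(\frac{d_\Sigma b}W-Q\Bigr)\otimes\nu
  +\nu\otimes\Bigl(\frac{d_\Sigma b}W-Q\Bigr)
\end{aligned}
\end{equation}
for smooth fields on $U$ of the following kind:
\begin{enumerate}
\item a unit $1$-form $\nu$ with $\nu\wedge d\nu=0$;
\item functions $A$ and $b$, where $b\nu$ is the restriction of a smooth
$1$-form $\beta$ on $M^\circ$;
\item a tangential, trace-free, symmetric $2$-tensor $\hat k$;
\item a tangential $1$-form $Q$ with
$2\langle d_\Sigma b,Q\rangle+b\bigl(\Div_\Sigma Q-2Q(\kappa)\bigr)=0$.
\end{enumerate}
The \emph{comparison metric} is the smooth metric
$\bar g=g+\beta\otimes\beta$ on $M^\circ$.
\end{definition}

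\begin{corollary}\label{cor:scalar}
For maximally parameterized data with $\mu\geq|J|_g$, we have
$R_{\bar g}\geq0$ on $M^\circ$.
\end{corollary}

\begin{proof}
The tangential trace of \eqref{eq:kMP} says that $\I=0$. Its mixed
component shows that $Q$ is the $1$-form of Theorem~\ref{thm:identity},
so condition (4) says that $\II=0$. Since $|s|<1$,
\[
 R_{\bar g}=16\pi\bigl(\mu-sJ(\nu)\bigr)+|sP-K|^2+2|Q|^2\geq0
\]
on $U$. The function $R_{\bar g}$ is continuous and $U$ is dense.
\end{proof}

\section{Horizon Completion and Enclosing Area}

A \emph{smooth completion} of $\bar g$ is an extension to a smooth
Riemannian metric on $M^\circ\cup\partial M$, where the smooth structure
along $\partial M$ may differ from the original one. The
\emph{simple-zero condition} of \cite{BDKS} guarantees that one exists.
It asks for a collar $\{0\leq r<r_0\}$ of each boundary component on
which $\nu=N\,dr$ and $g=N^2dr^2+\gamma_r$, such that $N>0$, $\gamma_r$,
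and $u=(1+b^2)^{-1}$ are smooth up to $r=0$, with
\begin{equation}\label{eq:simplezero}
 u=0\quad\text{and}\quad\partial_ru>0\qquad\text{at }r=0 .
\end{equation}

\begin{lemma}\label{lem:completion}
Under the simple-zero condition, $\bar g$ has a smooth completion with
totally geodesic boundary.
\end{lemma}

\begin{proof}
Near the boundary $u=ra$ with $a$ smooth and positive. As in
\cite{BDKS}, substitute $r=\rho^2$ to get
\[
 \bar g=\frac{N^2}{u}\,dr^2+\gamma_r
       =\frac{4N^2}{a}\,d\rho^2+\gamma_{\rho^2}.
\]
This is a smooth metric up to $\rho=0$, and
$\partial_\rho(\gamma_{\rho^2})$ vanishes there.
\end{proof}

The completed boundary need not minimize area among enclosures, so one
more step is required before Theorem~\ref{thm:RPI} applies.

\begin{proposition}\label{prop:enclosure}
Let $(M^n,h)$, $n\geq3$, be smooth, connected, complete, and
asymptotically flat, with $R_h\geq0$. Suppose that its compact boundary
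has mean curvature $H\leq0$ for the normal pointing into $M$. Then
\[
 E_{\rm ADM}(h)\geq\frac12
 \left(\frac{\mathcal A_h}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
\end{proposition}

\begin{proof}
Extend $h$ smoothly across $\partial M$, and let $t$ be the signed
distance to $\partial M$, positive in $M^\circ$. For small $\delta>0$
put $V=\{-\delta<t<0\}$ and $\hat M=M\cup V$. Perimeters are taken in
the open manifold $\hat M$. Since $\Div\nabla t=H\leq0$ at $t=0$, there
is a constant $c>0$ with
\begin{equation}\label{eq:divt}
 \Div\nabla t\leq c\,|t|\qquad\text{on }V.
\end{equation}

Minimize perimeter among bounded sets containing $V$. All large
coordinate spheres are strictly mean convex. By the divergence theorem,
cutting a set off at a fixed large sphere therefore lowers its
perimeter, unless only a null set is removed. Compactness and lower
semicontinuity then provide a minimizer $F$ whose volume is largest
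among minimizers. This choice gives condition (3) of
Theorem~\ref{thm:RPI}.

Let $G$ be any set of finite perimeter with $F\triangle G\Subset\hat M$.
It need not contain $V$. We claim that
\begin{equation}\label{eq:key}
 \Per(F)\leq\Per(G)+c\int_{V\setminus G}|t| .
\end{equation}
Indeed,
\begin{align*}
 \Per(F)-\Per(G)&\leq\Per(G\cup V)-\Per(G)\\
 &\leq\Per(V)-\Per(G\cap V)
 \leq\int_{V\setminus G}\Div\nabla t .
\end{align*}
The first inequality holds because $G\cup V$ is a competitor, and the
second is submodularity of perimeter. The third is the divergence
theorem for the compactly supported function
$\mathbf 1_V-\mathbf 1_{G\cap V}$, since $\nabla t$ has unit length and
is the outer normal of $V$. Now \eqref{eq:divt} gives \eqref{eq:key}.

If $F\triangle G$ lies in a ball of small radius $\ell$, then so does
$V\setminus G$, and the error in \eqref{eq:key} is $O(\ell^n)$. Thus
$\partial F$ is almost minimizing, and we take $F$ closed. Its
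complement has no bounded component, since adding one to $F$ would raise
the volume without raising the perimeter. The complement is also
contained in $M$, so condition (1) holds.

Next take $G=\psi_\varepsilon(F)$, where $\psi_\varepsilon$ is the flow
of a compactly supported smooth vector field $Y$ on $\hat M$. Then
\[
 V\setminus G\subset V\setminus\psi_\varepsilon(V)
 \subset\{-|\varepsilon|\sup|Y|\leq t<0\},
\]
so \eqref{eq:key} yields
$\Per(\psi_\varepsilon(F))\geq\Per(F)-O(\varepsilon^2)$ for both signs
of $\varepsilon$. Hence the first variation of $\partial F$ vanishes.
Its regular part is a weak solution of the minimal surface equation, and
so is smooth and minimal. This is condition (2), and
Theorem~\ref{thm:RPI} applies to $F$.

It remains to see that $\Per(F)\geq\mathcal A_h$. Choose $Y=\nabla t$
near $\partial M$. For small $\varepsilon>0$ the set
$\psi_\varepsilon(F)$ contains a neighborhood of $V\cup\partial M$.
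Mollifying its characteristic function gives smooth functions $f_j$ on
$M$, equal to $1$ near $\partial M$ and to $0$ near infinity, with
$\int|\nabla f_j|\to\Per(\psi_\varepsilon(F))$. By Sard's theorem,
$\{f_j=y\}$ is a smooth enclosing hypersurface for almost every
$y\in(0,1)$. The coarea formula then gives
$\int|\nabla f_j|\geq\mathcal A_h$. Let $j\to\infty$ and then
$\varepsilon\to0$.
\end{proof}

\section{Proof of the Penrose Inequality}

The following is the full statement of \cite[Theorem~6.1]{BDKS}. Its
second alternative is Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Consider maximally parameterized, asymptotically flat data $(M^n,g,k)$,
$n\geq3$, with $\mu\geq|J|_g$, whose compact boundary is a MOTS or a
MITS. Suppose that $\bar g$ is asymptotically flat with
$E_{\rm ADM}(\bar g)=E_{\rm ADM}(g)$, and that either
\begin{enumerate}
\item[(a)] the simple-zero condition \eqref{eq:simplezero} holds, or
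\item[(b)] $\bar g$ has a smooth completion with minimal boundary.
\end{enumerate}
Then the Penrose inequality \eqref{eq:PI} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:completion}, (a) implies (b). By
Corollary~\ref{cor:scalar} and continuity, $R_{\bar g}\geq0$ on the
completion, so Proposition~\ref{prop:enclosure} applies with $h=\bar g$.
Enclosing hypersurfaces lie in $M^\circ$, where $\bar g\geq g$, and so
$\mathcal A_{\bar g}\geq\mathcal A_g$. Therefore
\[
 E_{\rm ADM}(g)=E_{\rm ADM}(\bar g)
 \geq\frac12
 \left(\frac{\mathcal A_{\bar g}}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}
 \geq\frac12
 \left(\frac{\mathcal A_g}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}.
 \qedhere
\]
\end{proof}

\section{Remarks and Further Questions}

\subsection{Weaker hypotheses}

In \cite{BDKS}, alternative (b) also requires the completed boundary to
carry the metric induced by $g$. The proof does not use this, nor the
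trapping condition once (a) or (b) is known. It applies unchanged if the
completed boundary has nonpositive mean curvature, if
$E_{\rm ADM}(\bar g)\leq E_{\rm ADM}(g)$, and if the equation for $Q$ in
Definition~\ref{def:MP} is relaxed to
\[
 2\,\II\leq W\bigl(|sP-K|^2+2|Q|^2\bigr).
\]

\subsection{Scope}

Like the original, Theorem~\ref{thm:main} bounds the ADM energy, which
is the ADM mass when the linear momentum vanishes. We have not addressed
the further problems raised in \cite[Section~7]{BDKS}: degenerate
horizons, nonzero momentum, the case of equality, and solvability of
$\I=\II=0$ for a prescribed $k$.

\end{document}
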